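\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumptions}[theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sNC}{\mathsf{NC}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\td}{\theta^\dagger}

\title{Consistency of Hyperparameter Estimation in Bayesian\\ Inverse Problems: A Short Pathwise Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

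\begin{abstract}
The hyperparameters of a conditionally Gaussian prior may be estimated by maximum a posteriori (MAP) estimation, in centred or noncentred variables, or by empirical Bayes. For diagonal linear inverse problems, Dunlop, Helin and Stuart identified the limits in probability of all three estimators as the data grow and the noise vanishes. The centred and empirical Bayes estimators recover the truth, whilst the noncentred estimator in general does not. We give a short, self-contained proof of their theorem. The squared normalized observations are treated as the weights of an average, and these weights do not involve the hyperparameter. After one appeal to the strong law of large numbers, the argument is therefore deterministic. It covers the three estimators at once and yields almost sure convergence.
\end{abstract}

\noindent\textbf{Key words.} Hierarchical Bayesian inversion, MAP estimation, empirical Bayes, strong consistency.

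\smallskip
\noindent\textbf{AMS subject classifications.} 62G05, 62C10, 62G20.

\section{Introduction}

Suppose that an unknown element $u$ of a separable Hilbert space is observed through a linear map $A$, in white noise $\eta$ of level $\gamma>0$:
\begin{equation}\label{eq:data}
y=Au+\gamma\eta .
\end{equation}
A conditionally Gaussian prior takes $u\,|\,\theta\sim N(0,C(\theta))$ and gives the hyperparameter $\theta\in\Theta$ a density $\rho_0$. There are three natural ways to estimate $\theta$ by optimization. One may maximize the posterior density of $(u,\theta)$, the \emph{centred} variables; or that of $(C(\theta)^{-1/2}u,\theta)$, the \emph{noncentred} variables; or the marginal density of $\theta$, which is the \emph{empirical Bayes} approach.

The main theorem of Dunlop, Helin and Stuart \cite[Section 4.2]{DHS} determines the limit of each estimator when $A^*A$ and the covariances share an eigenbasis. The message of this paper is that their theorem is a consequence of one elementary fact: a weighted average of a convergent sequence has the same limit as the sequence, provided that the weight of each individual term tends to zero.

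\subsection{Literature Review}

The two parameterizations come from the literature on sampling \cite{PRS}. Empirical Bayes estimation of a regularity parameter is analysed in \cite{KSVZ} for diagonal inverse problems, and in \cite{COS} for Mat\'ern-like fields on the torus. Marginal likelihood estimation of variance scales in large linear models is studied in \cite{SF}. In spatial statistics, the question of which covariance parameters can be learned is treated in \cite{Zhang,KS} and, recently, in \cite{Cas}. These works concern other hyperparameters or other observation models, and the only proof of the present theorem known to us is the one in \cite{DHS}.

That proof has three stages. Pointwise convergence in probability of the objective functionals is obtained by expanding the characteristic function of a weighted $\chi^2$ sum, with the help of a lemma on ratios of variances. The random Lipschitz constants of the functionals are then bounded uniformly. Finally, an argmax theorem from \cite{VW}, in a form resting on the Arzel\`a--Ascoli theorem, gives convergence of the minimizers.

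The model, the theorem, the formulae for the functionals and their limits are all due to \cite{DHS}, where it is also remarked, as a heuristic, that the strong law suggests these limits. The two devices used here are classical. The averaging lemma is due to Toeplitz \cite{Toe}. Comparing objective values along a convergent subsequence of minimizers is standard in least squares theory \cite{Jen} and in the calculus of variations \cite{DM}.

\subsection{Our Contribution}

\begin{itemize}
\item We prove the theorem of \cite{DHS} in full by using the data as averaging weights. No characteristic functions, random Lipschitz constants, uniform convergence or argmax theorem are needed. The only result quoted without proof, beyond elementary analysis, is the strong law of large numbers for i.i.d.\ variables.
\item The same argument upgrades convergence in probability to almost sure convergence, for all minimizers simultaneously, and leaves some of the original hypotheses unused.
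\end{itemize}

Section~\ref{sec:PE} defines the estimators. Section~\ref{sec:cons} contains the theorem, its proof and an example, and Section~\ref{sec:conc} concludes. The averaging lemma is proved in the appendix.

\section{Point Estimation}\label{sec:PE}

In this section we recall the setting of \cite{DHS}. Assume that there is an orthonormal basis $\{\varphi_j\}$ with
\[
A^*A\varphi_j=a_j^2\varphi_j,\qquad C(\theta)\varphi_j=\mu_j(\theta)\varphi_j,\qquad a_j>0,\quad\mu_j(\theta)>0 .
\]
Testing \eqref{eq:data} against the orthonormal vectors $A\varphi_j/a_j$ gives
\[
y_j=a_ju_j+\gamma\eta_j,
\]
where $u_j=\langle u,\varphi_j\rangle$ and the $\eta_j$ are i.i.d.\ $N(0,1)$. The $N$th problem keeps the first $N$ observations and the first $N$ coordinates of the prior, and has noise level $\gamma=\gamma_N>0$.

Up to additive constants, the negative log posterior densities in noncentred and centred variables are
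\begin{align*}
\sI_{\sNC}(u,\theta)&=\frac12\sum_{j=1}^N\left[\frac{(y_j-a_ju_j)^2}{\gamma_N^2}+\frac{u_j^2}{\mu_j(\theta)}\right]-\log\rho_0(\theta),\\
\sI_{\sC}(u,\theta)&=\sI_{\sNC}(u,\theta)+\frac12\sum_{j=1}^N\log\mu_j(\theta).
\end{align*}
The first is written in terms of $u$ rather than $C(\theta)^{-1/2}u$, which does not change its minimum over the state. The three estimators $\theta^N_{\sC}$, $\theta^N_{\sNC}$, $\theta^N_{\sE}$ are minimizers over $\Theta$ of, respectively,
\[
\sJ^N_{\sC}(\theta)=\min_{u\in\R^N}\sI_{\sC}(u,\theta),\qquad
\sJ^N_{\sNC}(\theta)=\min_{u\in\R^N}\sI_{\sNC}(u,\theta),\qquad
\sJ^N_{\sE}(\theta)=-\log\big(p(y\,|\,\theta)\rho_0(\theta)\big),
\]
where $p(y\,|\,\theta)$ is the density of $(y_1,\dots,y_N)$ given $\theta$.

\section{Consistency of Point Estimators}\label{sec:cons}

In Subsection~\ref{ssec:data} we put the three functionals into a common form. The theorem is proved in Subsection~\ref{ssec:conv} and illustrated in Subsection~\ref{ssec:ex}.

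\subsection{The Data Model}\label{ssec:data}

The data are generated by a state drawn from $N(0,C(\td))$, for some $\td\in\Theta$. Thus $u_j^\dagger=\mu_j(\td)^{1/2}\xi_j$, with $\xi_j$ i.i.d.\ $N(0,1)$ and independent of the noise, and the $N$th problem has data $y_j=a_ju_j^\dagger+\gamma_N\eta_j$. We measure everything in units of the true signal variance $c_j=a_j^2\mu_j(\td)$, setting
\[
m_j(\theta)=\frac{\mu_j(\theta)}{\mu_j(\td)},\qquad
\eps_j^N=\frac{\gamma_N^2}{c_j},\qquad
z_j^N=\frac{y_j}{\sqrt{c_j}}=\xi_j+\sqrt{\eps_j^N}\,\eta_j .
\]

\begin{proposition}\label{prop:form}
Up to terms independent of $\theta$, each of $\frac2N\sJ^N_{\sC}$, $\frac2N\sJ^N_{\sE}$, $\frac2N\sJ^N_{\sNC}$ has the form
\begin{equation}\label{eq:F}
\sF^N(\theta)=\sum_{j=1}^N\frac{(z_j^N)^2}{N}\cdot\frac{1}{m_j(\theta)+\eps_j^N}
+\frac1N\sum_{j=1}^N h_j^N(\theta)-\frac2N\log\rho_0(\theta),
\end{equation}
where $h_j^N$ equals $\log m_j$, $\log(m_j+\eps_j^N)$ and $0$, respectively.
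\end{proposition}

\begin{proof}
Let $s_j=a_j^2\mu_j+\gamma_N^2$. Completing the square,
\[
\frac{(y_j-a_ju_j)^2}{\gamma_N^2}+\frac{u_j^2}{\mu_j}
=\frac{y_j^2}{s_j}+\frac{s_j}{\gamma_N^2\mu_j}\Big(u_j-\frac{a_j\mu_jy_j}{s_j}\Big)^2,
\]
so the minimum over $u_j$ is $y_j^2/s_j$. Also, given $\theta$, the $y_j$ are independent $N(0,s_j)$. Hence, up to constants, $2\sJ^N+2\log\rho_0$ is the sum over $j\le N$ of
\[
y_j^2/s_j+\log\mu_j,\qquad y_j^2/s_j+\log s_j,\qquad y_j^2/s_j
\]
in the three cases. Now substitute $y_j^2=c_j(z_j^N)^2$, $s_j=c_j(m_j+\eps_j^N)$ and $\mu_j=\mu_j(\td)m_j$.
\end{proof}

\subsection{Convergence of Minimizers}\label{ssec:conv}

\begin{assumptions}\label{ass}
The following conditions hold.
\begin{enumerate}[(i)]
\item $\Theta$ is a compact subset of $\R^k$.
\item $\eps^N:=\max_{j\le N}\eps_j^N\to0$ as $N\to\infty$.
\item The limit $g(\theta):=\lim_{j\to\infty}\mu_j(\td)/\mu_j(\theta)$ exists for each $\theta\in\Theta$.
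\item $g(\theta)=1$ only for $\theta=\td$.
\item There is $L<\infty$ such that every $\log\mu_j$ is $L$-Lipschitz on $\Theta$.
\item $\log\rho_0$ is finite and continuous on $\Theta$.
\end{enumerate}
\end{assumptions}

Each of these is contained in the hypotheses of \cite{DHS}, where $g(\theta)$ is written $g(\theta,\td)$. Condition (ii) is their condition $\min_{j\le N}a_j^2\mu_j(\theta)/\gamma_N^2\to\infty$, taken at $\theta=\td$ only. They assume in addition that $g-\log g$ is lower semicontinuous, that the ratios $s_j(\td)/s_j(\theta)$ are uniformly Lipschitz in $\theta$, and that $\log\rho_0$ is Lipschitz; we do not use these. Minimizers exist because $\sF^N$ is continuous and $\Theta$ is compact.

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass}, with probability one the following hold for every choice of the minimizers.
\begin{enumerate}[(i)]
\item $\theta^N_{\sC}\to\td$ and $\theta^N_{\sE}\to\td$.
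\item If $g$ has a unique minimizer $\theta_*$ in $\Theta$, then $\theta^N_{\sNC}\to\theta_*$.
\end{enumerate}
In particular, these limits hold in probability.
\end{theorem}

\begin{proof}
Let $\sF=g-\log g$ in the centred and empirical Bayes cases, and $\sF=g$ in the noncentred case. Both sums in \eqref{eq:F} are weighted averages, to which we apply Lemma~\ref{lem:avg}.

\smallskip
\emph{The weights.} By the strong law of large numbers, almost surely $\frac1N\sum_{j\le N}\xi_j^2\to1$ and $\frac1N\sum_{j\le N}\eta_j^2\to1$. Fix such an outcome; nothing below is random. Put $p_j^N=(z_j^N)^2/N$. The triangle inequality in $\R^N$ gives
\[
\bigg|\Big(\sum_{j=1}^Np_j^N\Big)^{1/2}-\Big(\frac1N\sum_{j=1}^N\xi_j^2\Big)^{1/2}\bigg|
\le\Big(\frac{\eps^N}{N}\sum_{j=1}^N\eta_j^2\Big)^{1/2}\to0,
\]
so $\sum_{j\le N}p_j^N\to1$. For fixed $j$ we have $z_j^N\to\xi_j$, so $p_j^N\to0$. Thus the $p_j^N$ are admissible weights in Lemma~\ref{lem:avg}, as are the equal weights $1/N$.

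\smallskip
\emph{The terms.} Let $\theta^N\to\theta$ in $\Theta$, as $N\to\infty$ along any subsequence. Since $m_j(\td)=1$, Assumption~\ref{ass}(v) gives $|\log m_j|\le L\operatorname{diam}\Theta$ on $\Theta$, so that $0<g<\infty$. It also gives
\[
|\log m_j(\theta^N)+\log g(\theta)|\le L|\theta^N-\theta|+|\log m_j(\theta)+\log g(\theta)|,
\]
where the last term tends to zero as $j\to\infty$ by the definition of $g$. Recall that $0<\eps_j^N\le\eps^N\to0$. Therefore both $m_j(\theta^N)$ and $m_j(\theta^N)+\eps_j^N$ stay in a compact subinterval of $(0,\infty)$, and both tend to $1/g(\theta)$ as $j\to\infty$, uniformly in $N\ge j$.

By Lemma~\ref{lem:avg}, the first sum in $\sF^N(\theta^N)$ tends to $g(\theta)$. The second tends to $-\log g(\theta)$, or is absent in the noncentred case. The last term tends to zero because $\log\rho_0$ is bounded. Hence
\begin{equation}\label{eq:cc}
\theta^N\to\theta\quad\Longrightarrow\quad\sF^N(\theta^N)\to\sF(\theta).
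\end{equation}

\emph{The minimizers.} Let $\theta^N$ minimize $\sF^N$, and suppose that $\theta^N\to\theta$ along a subsequence. For any $\theta'\in\Theta$, apply \eqref{eq:cc} to this subsequence and to the constant sequence $\theta'$:
\[
\sF(\theta)=\lim\sF^N(\theta^N)\le\lim\sF^N(\theta')=\sF(\theta').
\]
So every limit point of $\{\theta^N\}$ minimizes $\sF$. In case (i) the only minimizer is $\td$, by Assumption~\ref{ass}(iv), since $g(\td)=1$ and $t-\log t$ is minimized only at $t=1$. In case (ii) the only minimizer is $\theta_*$. A sequence in a compact set with a single limit point converges to it.
\end{proof}

\begin{remark}
Convergence in probability needs no measurable choice of minimizer. Let $D_N$ be the largest distance from a minimizer of $\sF^N$ to the asserted limit $\theta^\circ$. Then $D_N\ge r$ exactly when $\sF^N$ has the same infimum over the compact set $\{\theta\in\Theta:|\theta-\theta^\circ|\ge r\}$ as over $\Theta$. Both infima may be taken over countable dense subsets, so $D_N$ is a Borel function of the data of the $N$th problem. The theorem says that $D_N\to0$ almost surely, and hence in probability. The latter statement depends only on the law of the data for each $N$, so it also holds if, for example, the noise is drawn afresh for each problem.
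\end{remark}

\begin{remark}\label{rem:noid}
Identifiability was used only to single out the minimizer of $\sF$. The function $\log g$ is a pointwise limit of $L$-Lipschitz functions, so $g$ is continuous. Without Assumption~\ref{ass}(iv), or uniqueness of $\theta_*$, the proof therefore still shows that almost surely
\[
g(\theta^N_{\sC})\to1,\qquad g(\theta^N_{\sE})\to1,\qquad g(\theta^N_{\sNC})\to\min_\Theta g .
\]
\end{remark}

\subsection{Example}\label{ssec:ex}

\begin{example}[Whittle--Mat\'ern]
Fix $\nu,\kappa>0$ and a dimension $d$, and let $\theta=(\sigma,\ell)$ range over a compact rectangle in $(0,\infty)^2$. Take
\[
\mu_j(\theta)=\kappa\,\sigma^2\ell^{-2\nu}(\ell^{-2}+\lambda_j)^{-\nu-d/2},\qquad 0\le\lambda_j\to\infty .
\]
Then $\partial_\sigma\log\mu_j=2/\sigma$ and $-2\nu/\ell\le\partial_\ell\log\mu_j\le d/\ell$, so Assumption~\ref{ass}(v) holds. Moreover $g(\theta)=(\beta^\dagger/\beta)^2$, where $\beta=\sigma\ell^{-\nu}$ and $\beta^\dagger$ is its true value.

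Suppose that Assumptions~\ref{ass}(ii) and (vi) hold. By Remark~\ref{rem:noid}, when $\sigma$ and $\ell$ are estimated jointly, the centred and empirical Bayes values of $\beta$ converge almost surely to $\beta^\dagger$. The noncentred value converges to the largest $\beta$ allowed by $\Theta$, whatever the truth. The centred behaviour is observed numerically in \cite[Section 5.4]{DHS}; see \cite{Zhang,KS} for the analogous result on maximum likelihood with pointwise data.
\end{example}

\section{Conclusions}\label{sec:conc}

In the normalization \eqref{eq:F}, the data enter only through weights that are the same for every $\theta$. One event of probability one therefore serves for all hyperparameters and all three estimators, and on that event the theorem is a statement about averages of convergent sequences. The quadratic term always tends to $g$. The log-determinant, when present, contributes $-\log g$ and places the minimum at $g=1$.

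The argument relies on the noise being uniformly small relative to the signal in the first $N$ modes. It does not address the experiments in \cite{DHS} which indicate that empirical Bayes remains consistent when this condition fails.

\appendix
\section{Supporting Lemma}

The following is Toeplitz's lemma \cite{Toe}, with the terms allowed to depend on $N$. The index $N$ runs through any infinite set of positive integers, and $1\le j\le N$.

\begin{lemma}\label{lem:avg}
Let the weights $p_j^N\ge0$ satisfy $\sum_{j\le N}p_j^N\to1$, and $p_j^N\to0$ for each fixed $j$. Let $x_j^N$ be a bounded array with $x_j^N\to x$ as $j\to\infty$, uniformly in $N\ge j$. Then $\sum_{j\le N}p_j^Nx_j^N\to x$.
\end{lemma}

\begin{proof}
Given $\delta>0$, choose $M$ such that $|x_j^N-x|\le\delta$ whenever $M<j\le N$. In $\sum_{j\le N}p_j^N|x_j^N-x|$ the first $M$ terms tend to zero, and the others total at most $\delta\sum_{j\le N}p_j^N\to\delta$. Hence $\sum_{j\le N}p_j^N(x_j^N-x)\to0$, whilst $x\sum_{j\le N}p_j^N\to x$.
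\end{proof}

\end{document}
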